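\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\title{Stable Curvature Polynomials: Hopf's sign conjecture for submanifolds of small normal curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

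\begin{abstract}
The \emph{curvature polynomial} of an algebraic curvature tensor is a linear combination of the minors of a symmetric matrix whose constant term is the Gauss--Bonnet integrand. We show that it is PSD-stable for all tensors in a certain convex cone of nonpositive curvature tensors. This proves Hopf's conjecture on the sign of the Euler characteristic for closed submanifolds of hyperbolic manifolds with normal curvatures at most one, in every even dimension and every codimension. The constant one is optimal. We also obtain a sharp lower bound for the signed Euler characteristic and Newton inequalities for the Gauss--Bonnet curvatures.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{algebraic curvature tensor} on $\R^n$ is a real $4$-linear form $R$ with the symmetries of a Riemann curvature tensor. We choose the sign so that $R(x,y,x,y)$ is the sectional curvature of the plane with orthonormal basis $x,y$. \emph{Hopf's sign conjecture} predicts that a closed manifold $M$ of dimension $n=2m$ and nonpositive sectional curvature satisfies
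\[
(-1)^m\chi(M)\ \ge\ 0,
\]
with strict inequality if the curvature is negative.

For $n\le4$ the Gauss--Bonnet integrand already has the predicted sign \cite{Chern55}, but this fails for $n\ge 6$ \cite{Geroch}. The integrand does have the right sign if the curvature operator is negative semidefinite \cite{Kulkarni}, or if the sectional curvatures are sufficiently pinched \cite{BK}. Global methods apply to pinched manifolds \cite{DX,JX}, to negatively curved K\"ahler manifolds \cite{Gromov}, and to manifolds modelled on spacelike hypersurfaces of Minkowski space \cite{CZ}.

The basic examples of algebraic curvature tensors are
\[
R_A(x,y,z,w)\ :=\ A(x,z)A(y,w)-A(x,w)A(y,z),
\]
where $A$ is a real symmetric matrix. Suppose that $M$ is isometrically immersed in a \emph{hyperbolic} manifold, that is, one of constant curvature $-1$. If $A_1,\dots,A_N$ are the components of the second fundamental form $\II$ in an orthonormal normal frame, then the Gauss equation reads
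\begin{equation}\label{eq:gauss}
R\ =\ R_{A_1}+\dots+R_{A_N}-R_I .
\end{equation}
The \emph{normal curvature} of $M$ at a point is
\[
\kappa\ :=\ \max_{|v|=1}|\II(v,v)|.
\]
By \eqref{eq:gauss}, all sectional curvatures are at most $\kappa^2-1$. Thus $\kappa\le1$ forces nonpositive curvature. For surfaces this is the condition familiar from the work of Uhlenbeck \cite{Uhlenbeck} and Epstein \cite{Epstein}. In higher dimension and codimension it implies neither a semidefinite curvature operator nor any pinching; see Remark~\ref{rem:pauli}.

We prove Hopf's conjecture for these manifolds, and for a larger class that is defined intrinsically. We do not prove the conjecture in general. Our argument is pointwise, so by \cite{Geroch} it cannot reach all metrics of nonpositive curvature.

The proof uses stable polynomials. A complex polynomial $f$ in the entries of a symmetric matrix is \emph{PSD-stable} \cite{JT}, or just \emph{stable}, if $f(Z)\ne0$ whenever $\im Z$ is positive definite. The determinant is stable. Blekherman, Kummer, Sanyal, Shu and Sun \cite{BKSSS} obtained stable combinations of principal minors by applying differential operators in the diagonal entries to it. We apply to the determinant a heat operator built from $R$, which involves all entries. The constant term of the result is the Gauss--Bonnet integrand, and stability determines its sign. The next section contains the precise statements.

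\section{The results in detail}\label{sec:results}

Let $X$ be a symmetric $n\times n$ matrix of variables. Let $\cM$ be the real vector space spanned by all minors of $X$, principal or not, including the empty minor $1$. We put $\cM_\C=\cM+\ii\cM$, and we write $D_A$ for the derivative in the direction $A$.

Every algebraic curvature tensor can be written as $R=\sum_j c_jR_{A_j}$ with $c_j\in\R$; see \cite{Gilkey}. We define an operator on $\cM_\C$ by
\[
L_R\ :=\ \frac12\sum_j c_j D_{A_j}^2 .
\]
By Lemma~\ref{lem:welldef} below, it depends only on $R$. The \emph{curvature polynomial} of $R$ is
\[
P_R\ :=\ e^{L_R}\det\ \in\ \cM .
\]
The exponential series is finite because $L_R$ lowers degrees by two. On scalar matrices we get
\[
p_R(x)\ :=\ P_R(xI)\ =\ \sum_{0\le k\le n/2}h_{2k}(R)\,x^{n-2k}.
\]
Up to positive constants, the $h_{2k}(R)$ are the \emph{Gauss--Bonnet curvatures} of $R$. In particular $h_0=1$ and $h_2=\frac12\scal$.

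\subsection{Stability of the curvature polynomial}

Let $\mathcal{Q}$ be the set of stable quadratic forms $W\in\cM$ with $W(I)>0$. For such a form, $L_RW$ is a real number. We consider the closed convex cone
\[
\cH\ :=\ \{R : L_RW\le0\ \text{ for all } W\in\mathcal{Q}\}.
\]

\begin{theorem}\label{thm:stable}
The operator $e^{L_R}$ maps the stable elements of $\cM_\C$ to stable polynomials if and only if $R\in\cH$. In particular, $P_R$ is stable for every $R\in\cH$.
\end{theorem}

A closely related criterion for heat flows that preserve conic stability appears in the recent proof of the Lee--Yang theorem for the $O(D)$ model \cite[Thm.~2.2]{LY}. We give a direct proof for the space of minors. The cone $\cH$ is useful in geometry because it contains the following tensors.

\begin{defi}
An algebraic curvature tensor is \emph{causal} if it is of the form $R_{A_1}+\dots+R_{A_N}-R_{A_0}$ for some $N\ge0$, where
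\[
A_0(v,v)\ \ge\ \Bigl(\sum_{j=1}^N A_j(v,v)^2\Bigr)^{1/2}\qquad\text{for all } v\in\R^n .
\]
\end{defi}

This is the Gauss equation of a spacelike submanifold of Minkowski space whose vectors $\II(v,v)$ all lie in the closed future cone.

\begin{theorem}\label{thm:causal}
Every sum of causal tensors lies in $\cH$.
\end{theorem}

\subsection{The Gauss--Bonnet integrand}

In our notation the formula of Chern \cite{Chern44} takes the following form; see \eqref{eq:pf} below.

\begin{theorem*}[Chern--Gauss--Bonnet]
If $M$ is a closed Riemannian manifold of dimension $n=2m$, then
\[
\chi(M)\ =\ \frac1{(2\pi)^m}\int_M P_R(0).
\]
\end{theorem*}

\begin{theorem}[Sign of the integrand]\label{thm:sign}
Let $n=2m$ and $R\in\cH$, and put $H_k=(-1)^kh_{2k}(R)/\binom mk$. Then $H_k\ge0$ for $0\le k\le m$, and $H_k^2\ge H_{k-1}H_{k+1}$ for $0<k<m$. Moreover,
\[
0\ \le\ (-1)^mP_R(0)\ \le\ \Bigl(\frac{|\scal(R)|}{n}\Bigr)^m .
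\]
Hence $(-1)^m\chi(M)\ge0$ for every closed $n$-manifold $M$ whose curvature tensor lies in $\cH$ at each point.
\end{theorem}

The upper bound and the Newton inequalities are equalities for a product of $m$ hyperbolic surfaces.

\begin{cor}\label{cor:lorentz}
Let $M$ be a closed spacelike submanifold of dimension $2m$, and of any codimension, in a Lorentzian manifold of constant curvature $c\le0$. Suppose that at each point all vectors $\II(v,v)$ lie in the same closed half of the solid light cone. Then $(-1)^m\chi(M)\ge0$.
\end{cor}

\subsection{Submanifolds of hyperbolic manifolds}

A closed hyperbolic manifold of dimension $n=2m$ satisfies $(-1)^m\chi(M)=2\vol(M)/\vol(S^n)$. Our main result extends this identity to an inequality for submanifolds, with no dependence on the codimension.

\begin{theorem}[Hopf's conjecture for small normal curvature]\label{thm:main}
Let $M$ be a closed manifold of dimension $n=2m\ge2$, isometrically immersed in a hyperbolic manifold with $\kappa\le1$ everywhere. Then
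\[
\frac{2}{\vol(S^n)}\int_M(1-\kappa^2)^m\ \le\ (-1)^m\chi(M)\ \le\ \Bigl(\frac{3n}{4\pi}\Bigr)^m\vol(M).
\]
In particular $(-1)^m\chi(M)\ge0$, and $(-1)^m\chi(M)>0$ if $\kappa<1$ at some point. If $\kappa<1$ everywhere, then the lower bound is attained if and only if $M$ is totally umbilical.
\end{theorem}

The hypothesis cannot be relaxed in any dimension.

\begin{theorem}\label{thm:sharp}
For every $m\ge1$ and $\varepsilon>0$ there is a closed hypersurface $M$ of a complete hyperbolic $(2m+1)$-manifold with $\kappa\le1+\varepsilon$ and $(-1)^m\chi(M)<0$.
\end{theorem}

\section{The Curvature Polynomial and Stability Preservers}\label{sec:stable}

This section proves Theorems~\ref{thm:stable} and~\ref{thm:causal}. The space $\cM_\C$ is finite-dimensional and closed under directional derivatives. By Taylor's formula it is therefore closed under translations by complex symmetric matrices. It is also closed under dilations and under taking homogeneous parts.

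\begin{lemma}\label{lem:welldef}
The operator $L_R$ does not depend on the representation of $R$, and it is linear in $R$.
\end{lemma}

\begin{proof}
Let $f$ be a minor of a general $n\times n$ matrix, and let $\partial_{ik}$ be the derivative in the $(i,k)$ entry. Since $f$ is alternating in the columns that it uses, we have $\partial_{ik}\partial_{jl}f=-\partial_{il}\partial_{jk}f$. Hence
\[
D_A^2f\ =\ \sum_{i,j,k,l}A_{ik}A_{jl}\,\partial_{ik}\partial_{jl}f\ =\ \frac12\sum_{i,j,k,l}(R_A)_{ijkl}\,\partial_{ik}\partial_{jl}f .
\]
Thus $L_Rf$ is the restriction of $\frac14\sum R_{ijkl}\,\partial_{ik}\partial_{jl}f$ to symmetric matrices.
\end{proof}

The last formula gives $h_2=\sum_{i<j}R_{ijij}=\frac12\scal$. For $n=2m$, applying it $m$ times gives
\begin{equation}\label{eq:pf}
P_R(0)\ =\ \frac1{4^m m!}\sum_{\sigma,\tau\in\fS_n}\operatorname{sgn}(\sigma)\operatorname{sgn}(\tau)\prod_{a=1}^mR_{\sigma(2a-1)\sigma(2a)\tau(2a-1)\tau(2a)} ,
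\end{equation}
which is $(2\pi)^m$ times Chern's integrand.

We need some standard facts about stable polynomials, and we include the short proofs.

\begin{lemma}\label{lem:facts}
Let $f$ be a stable polynomial of degree $d$.
\begin{enumerate}
\item A limit of stable polynomials of bounded degree is stable or zero. In particular, the highest and the lowest nonzero homogeneous parts of $f$ are stable.
\item If $d\ge1$, then $D_If$ is stable.
\item If $f=g+\ii h$ with real polynomials $g$ and $h$, then $h$ is stable or zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion in (1) is Hurwitz's theorem. For the second, rescale $f(\lambda X)$ and let $\lambda\to\infty$ or $\lambda\to0^+$.

By (1), the highest part of $f$ does not vanish at $\ii I$. So $s\mapsto f(Z+sI)$ has degree exactly $d$ for every $Z$. If $\im Z\succ0$, then all its zeros lie in the open lower half-plane. By the Gauss--Lucas theorem its derivative does not vanish at $s=0$. This is (2).

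For (3), let $Z=X+\ii Y$ with $X,Y$ real and $Y\succ0$. The zeros of $s\mapsto f(X+sY)$ lie in the closed lower half-plane, so $|f(\bar Z)|\le|f(Z)|$. Therefore the holomorphic function $(g-\ii h)/(g+\ii h)$ has modulus at most one on $\{\im Z\succ0\}$. At a zero of $h$ it equals one. If such a zero exists, then the function is identically one by the maximum principle, and $h=0$.
\end{proof}

To prove Theorem~\ref{thm:stable}, we measure how far the flow can push a zero. Fix any $R$, write $L=L_R$, and set
\[
c\ :=\ \sup\bigl\{s\ge0 : (e^{L}f)(\ii sI)=0\ \text{ for some stable } f\in\cM_\C\bigr\}.
\]
The set contains $s=0$, as $f=\tr X$ shows.

\begin{lemma}\label{lem:extremal}
The supremum $c$ is finite and attained. For every stable $f\in\cM_\C$ and every $t>0$, we have $(e^{tL}f)(Z)\ne0$ whenever $\im Z\succ c\sqrt t\,I$.
\end{lemma}

\begin{proof}
For $\lambda>0$ put $f_\lambda(Z)=f(\lambda Z)$. Since $L$ is homogeneous of order two,
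\begin{equation}\label{eq:scale}
(e^{tL}f_\lambda)(Z)\ =\ (e^{\lambda^2tL}f)(\lambda Z).
\end{equation}
Fix a norm on $\cM_\C$. By Lemma~\ref{lem:facts}(1), the stable elements of norm one form a compact set.

Suppose that $c=\infty$. By \eqref{eq:scale}, there are $s_k\to\infty$ and stable $g_k\in\cM_\C$ of norm one with $(e^{L/s_k^2}g_k)(\ii I)=0$. A limit point of the $g_k$ is then stable and vanishes at $\ii I$, which is impossible. So $c$ is finite, and compactness shows that it is attained.

By \eqref{eq:scale}, it suffices to prove the last assertion for $t=1$. Let $s>c$ be the smallest eigenvalue of $\im Z$, and put $B=Z-\ii sI$. Then $\im B\succeq0$, so $g(X)=f(X+B)$ is a stable element of $\cM_\C$. As $L$ commutes with translations, we get $(e^Lf)(Z)=(e^Lg)(\ii sI)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Suppose first that $LW>0$ for some $W\in\mathcal{Q}$. Then $(e^LW)(\ii sI)=LW-s^2W(I)$ vanishes for some $s>0$. So $e^L$ does not preserve stability.

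Now let $R\in\cH$. By Lemma~\ref{lem:extremal} we have to show that $c=0$. Choose a stable $f\in\cM_\C$ of least degree with $(e^Lf)(\ii cI)=0$. It is not constant. Put
\[
F(X)\ =\ (e^Lf)(\ii cI+X).
\]
Then $F\in\cM_\C$ and $F(0)=0$, and $F$ is stable by Lemma~\ref{lem:extremal}. The polynomial $D_If$ is stable and has smaller degree than $f$, so $D_IF(0)=(e^LD_If)(\ii cI)\ne0$. After multiplying $f$ by a constant, we may assume that $D_IF(0)=1$.

Let $F_1$ and $F_2$ be the linear and the quadratic part of $F$. By Lemma~\ref{lem:facts}(1), $F_1$ is stable, and we have $F_1(I)=1$. For real $X$, the zero of $s\mapsto F_1(X+sI)$ is $-F_1(X)$, so $\im F_1(X)\ge0$. The same holds for $-X$. Hence $F_1$ has real coefficients.

Write $F=g+\ii h$ with $g,h\in\cM$. We have just shown that $h$ has neither a constant nor a linear term. By Lemma~\ref{lem:facts}(3) and (1), its quadratic part $W$ is stable or zero. To find the sign of $W$, we factor
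\[
F(sI)\ =\ s\prod_j\Bigl(1-\frac s{r_j}\Bigr),\qquad r_j\ne0,\quad \im r_j\le0 .
\]
Comparing coefficients of $s^2$ gives
\[
W(I)\ =\ \im F_2(I)\ =\ \sum_j\frac{\im r_j}{|r_j|^2}\ \le\ 0 .
\]
A stable quadratic form does not vanish at $I$. Therefore $W=0$ or $-W\in\mathcal{Q}$. Since $R\in\cH$, in both cases
\begin{equation}\label{eq:sign}
\im\,(LF)(0)\ =\ LW\ \ge\ 0 .
\end{equation}

By the implicit function theorem, there is a smooth complex function $\zeta(t)$ near $t=1$ such that
\[
(e^{tL}f)(\zeta(t)I)=0,\qquad \zeta(1)=\ii c,\qquad \zeta'(1)=-(LF)(0).
\]
Lemma~\ref{lem:extremal} gives $\im\zeta(t)\le c\sqrt t$, with equality at $t=1$. Hence $\im\zeta'(1)=c/2$. Now \eqref{eq:sign} shows that $c\le0$, as required.

The last assertion follows because $\det$ is a stable element of $\cM$.
\end{proof}

It remains to test causal tensors against quadratic forms.

\begin{proof}[Proof of Theorem~\ref{thm:causal}]
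Since $\cH$ is a closed convex cone, it suffices to treat one causal tensor $R$, and we may replace $A_0$ by $A_0+\varepsilon I$ with $\varepsilon>0$. By the Cauchy--Schwarz inequality we then have
\begin{equation}\label{eq:ball}
A_0+\sum_{j=1}^Nw_jA_j\ \succ\ 0\qquad\text{for all } w\in\R^N \text{ with } |w|\le1 .
\end{equation}

Let $W\in\mathcal{Q}$. For $Y\succ0$ we have $W(Y)=-W(\ii Y)\ne0$, so $W$ is positive on the positive definite cone. Scale $W$ so that $W(A_0)=1$, and define a linear form $\ell$ by
\[
W(X+sA_0)\ =\ s^2+2\ell(X)\,s+W(X).
\]
For real $X$ this real polynomial has no zero in the upper half-plane. Both of its zeros are therefore real, which means that
\[
W(X)\ \le\ \ell(X)^2 .
\]
If $X\succ0$, then both zeros are negative, so $\ell(X)>0$. Together with \eqref{eq:ball} and $\ell(A_0)=1$, this gives $1+\sum_jw_j\ell(A_j)>0$ for $|w|\le1$. Hence $\sum_j\ell(A_j)^2\le1$. Finally $\frac12D_A^2W=W(A)$, and so
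\[
L_RW\ =\ \sum_{j=1}^NW(A_j)-W(A_0)\ \le\ \sum_{j=1}^N\ell(A_j)^2-1\ \le\ 0 .\qedhere
\]
\end{proof}

\begin{remark}
For $R=-R_I$, the polynomial $p_R$ is the monic Hermite polynomial. More generally, let $E_{ii}$ be the diagonal matrix units and let $R=-\sum_{i<j}w_{ij}R_{E_{ii}+E_{jj}}$ with $w_{ij}\ge0$. Then $p_R$ is the matching polynomial of the graph with edge weights $w_{ij}$. In this case the reality of its zeros is the theorem of Heilmann and Lieb \cite{HL}.
\end{remark}

\section{The Sign of the Gauss--Bonnet Integrand}\label{sec:sign}

We now restrict the curvature polynomial to scalar matrices. From here on $n=2m$, and $e_k$ denotes the $k$-th elementary symmetric polynomial.

\begin{lemma}\label{lem:roots}
If $R\in\cH$, then there are $\rho_1,\dots,\rho_m\ge0$ such that $p_R(x)=\prod_{j=1}^m(x^2-\rho_j)$.
\end{lemma}

\begin{proof}
The polynomial $p_R$ is real, monic and even. By Theorem~\ref{thm:stable} it has no zeros in the upper half-plane. So its zeros are real, and they are symmetric about the origin.
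\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
By Lemma~\ref{lem:roots}, we have $H_k=e_k(\rho)/\binom mk\ge0$. The inequalities $H_k^2\ge H_{k-1}H_{k+1}$ are Newton's inequalities for $\rho$. Furthermore,
\[
(-1)^mP_R(0)=\rho_1\cdots\rho_m\qquad\text{and}\qquad \rho_1+\dots+\rho_m=-\tfrac12\scal(R).
\]
The upper bound is thus the AM--GM inequality. The last assertion follows from the Chern--Gauss--Bonnet theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lorentz}]
At a given point choose an orthonormal normal frame $\nu_0,\dots,\nu_N$, where $\nu_0$ is timelike and lies in the given half of the light cone. Write $\II=\sum_jA_j\nu_j$. The Gauss equation is
\[
R\ =\ \Bigl(\sum_{j=1}^NR_{A_j}-R_{A_0}\Bigr)+c\,R_I .
\]
The first summand is causal by hypothesis, and $cR_I=-R_{\sqrt{|c|}\,I}$ is causal as well. Now apply Theorems~\ref{thm:causal} and~\ref{thm:sign}.
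\end{proof}

\section{Submanifolds of Hyperbolic Manifolds}\label{sec:hyperbolic}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:sharp}. The lower bound comes from splitting off a tensor of constant curvature. We use the convention $(-1)!!=1$.

\begin{lemma}\label{lem:split}
Let $R=R'-aR_I$ with $R'\in\cH$ and $a\ge0$. Then
\[
(-1)^mP_R(0)\ \ge\ (n-1)!!\,a^m .
\]
If $a>0$, then equality holds if and only if $\scal(R')=0$.
\end{lemma}

\begin{proof}
The operators $L_{R'}$ and $D_I$ commute, so $p_R=\exp\bigl(-\frac a2\frac{d^2}{dx^2}\bigr)p_{R'}$. This operator maps $x^{2k}$ to a polynomial with constant term $(-a)^k(2k-1)!!$. Write $p_{R'}=\prod_j(x^2-\rho_j)$ as in Lemma~\ref{lem:roots}. Then
\[
(-1)^mP_R(0)\ =\ \sum_{k=0}^m(2k-1)!!\,a^k\,e_{m-k}(\rho).
\]
All terms are nonnegative, and the term with $k=m$ is the claimed bound. For $a>0$ the other terms all vanish exactly when $\rho=0$, that is, when $\scal(R')=0$.
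\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a point of $M$. By \eqref{eq:gauss} we have $R=R'-(1-\kappa^2)R_I$, where
\[
R'\ =\ R_{A_1}+\dots+R_{A_N}-R_{\kappa I}.
\]
The definition of $\kappa$ says that $R'$ is causal. Theorem~\ref{thm:causal} and Lemma~\ref{lem:split} give
\begin{equation}\label{eq:pointwise}
(-1)^mP_R(0)\ \ge\ (n-1)!!\,(1-\kappa^2)^m .
\end{equation}
Since $\vol(S^n)=2(2\pi)^m/(n-1)!!$, the lower bound follows by integration.

Suppose that $\kappa<1$ everywhere. Both sides of \eqref{eq:pointwise} are continuous, so the lower bound is attained exactly when $\scal(R')=0$ at every point. Let $\mathbf H=\tr\II$ be the mean curvature vector. As $\scal(R_A)=(\tr A)^2-\tr A^2$, we have
\[
\scal(R')\ =\ |\mathbf H|^2-|\II|^2-n(n-1)\kappa^2\ =\ \frac{n-1}{n}\bigl(|\mathbf H|^2-n^2\kappa^2\bigr)-\Bigl(|\II|^2-\frac{|\mathbf H|^2}{n}\Bigr).
\]
Now $|\mathbf H|\le n\kappa$, and the last bracket is the squared norm of the trace-free part of $\II$. Thus $\scal(R')=0$ forces the point to be umbilical. Conversely, at an umbilical point $|\mathbf H|=n\kappa$, and so $\scal(R')=0$.

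For the upper bound, note that the average of $|\II(v,v)|^2$ over unit vectors $v$ is
\[
\frac{|\mathbf H|^2+2|\II|^2}{n(n+2)} .
\]
This average is at most one, so $|\II|^2\le n(n+2)/2$. The tensor $R$ is itself causal, and therefore
\[
0\ \le\ -\scal(R)\ =\ n(n-1)-|\mathbf H|^2+|\II|^2\ \le\ \tfrac32n^2 .
\]
Theorem~\ref{thm:sign} gives $(-1)^mP_R(0)\le(3n/2)^m$, and we integrate once more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $B=\mathbb H^{n-2}/\Gamma$ be a closed hyperbolic manifold, or a point if $n=2$. Let $\Gamma$ act on $\mathbb H^{n+1}$ through the standard inclusion $O(n-2,1)\subset O(n+1,1)$. In polar coordinates around $B$, the complete hyperbolic manifold $\mathbb H^{n+1}/\Gamma$ has the metric
\[
dr^2+\cosh^2 r\; g_B+\sinh^2 r\; g_{S^2}.
\]
The hypersurface $M$ at distance $r>0$ from $B$ is diffeomorphic to $B\times S^2$. Its principal curvatures are $\tanh r$ along $B$ and $\coth r$ along $S^2$. Hence $\kappa=\coth r\le1+\varepsilon$ for large $r$. On the other hand, $\chi(M)=2\chi(B)$ is nonzero and has the sign $(-1)^{m-1}$.
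\end{proof}

\begin{remark}
The lower bound in Theorem~\ref{thm:main} is attained for every constant $\kappa\in[0,1)$. Take a closed hyperbolic $n$-manifold $B$ and the hyperbolic metric $dr^2+\cosh^2r\;g_B$ on $\R\times B$. The level set with $\tanh r=\kappa$ is totally umbilical with normal curvature $\kappa$.
\end{remark}

\begin{remark}\label{rem:pauli}
The following second fundamental form shows that the criteria of \cite{Kulkarni,BK} do not cover Theorem~\ref{thm:main}. Let $n\ge6$ and $\R^n=\C^2\oplus\R^{n-4}$. Let $A_1,A_2,A_3$ be $\kappa$ times the Pauli matrices, viewed as real symmetric operators on $\C^2$ and extended by zero. Let $A_4$ be $\kappa$ times the projection onto $\R^{n-4}$. For $v=(v',v'')$ we get $|\II(v,v)|^2=\kappa^2(|v'|^4+|v''|^4)$, so the normal curvature is $\kappa$.

The curvature operator of \eqref{eq:gauss} acts on skew-symmetric matrices by $\omega\mapsto\sum_jA_j\omega A_j-\omega$. The complex structure of $\C^2$ is an eigenvector with eigenvalue $3\kappa^2-1$. Planes in $\R^{n-4}$ have sectional curvature $\kappa^2-1$, while planes spanned by one vector from each summand have curvature $-1$. Thus the curvature operator is indefinite for $\kappa>1/\sqrt3$, and the pinching ratio tends to zero as $\kappa\to1$.
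\end{remark}

\section{Open problems}

We close with two questions about the reach of these results.

\subsection{Complex sectional curvature}

Let $z,w\in\C^n$ be linearly independent, and let $U$ be the $n\times2$ matrix with these columns. The form $W(X)=\det(U^*XU)$ lies in $\cM$ by the Cauchy--Binet formula. It is stable, and $L_RW=R(z,w,\bar z,\bar w)$. Hence every tensor in $\cH$ has nonpositive complex sectional curvature.

\begin{question}
Is $(-1)^mP_R(0)\ge0$ for every algebraic curvature tensor on $\R^{2m}$ with nonpositive complex sectional curvature?
\end{question}

A positive answer would prove Hopf's conjecture for all negatively curved manifolds that are pointwise quarter-pinched.

\subsection{\texorpdfstring{$L^2$}{L2}-Betti numbers}

Singer's conjecture would explain the sign of $\chi(M)$ by the vanishing of all $L^2$-Betti numbers outside the middle degree. Our argument gives no information about the individual $L^2$-Betti numbers.

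\begin{question}
Does Singer's conjecture hold for closed submanifolds of hyperbolic manifolds with $\kappa<1$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BKSSS} G.~Blekherman, M.~Kummer, R.~Sanyal, K.~Shu and S.~Sun, \emph{Linear principal minor polynomials: hyperbolic determinantal inequalities and spectral containment}, arXiv preprint, December 2021.

\bibitem{BK} J.-P.~Bourguignon and H.~Karcher, \emph{Curvature operators: pinching estimates and geometric examples}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 71--92.

\bibitem{CZ} B.-L.~Chen and K.~Zhang, \emph{Euler characteristic numbers of space-like manifolds}, arXiv:1511.04537.

\bibitem{Chern44} S.-S.~Chern, \emph{A simple intrinsic proof of the Gauss--Bonnet formula for closed Riemannian manifolds}, Ann. of Math. (2) \textbf{45} (1944), 747--752.

\bibitem{Chern55} S.-S.~Chern, \emph{On curvature and characteristic classes of a Riemann manifold}, Abh. Math. Sem. Univ. Hamburg \textbf{20} (1955), 117--126.

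\bibitem{DX} H.~Donnelly and F.~Xavier, \emph{On the differential form spectrum of negatively curved Riemannian manifolds}, Amer. J. Math. \textbf{106} (1984), 169--185.

\bibitem{Epstein} C.~L.~Epstein, \emph{The hyperbolic Gauss map and quasiconformal reflections}, J. Reine Angew. Math. \textbf{372} (1986), 96--135.

\bibitem{Geroch} R.~Geroch, \emph{Positive sectional curvatures does not imply positive Gauss--Bonnet integrand}, Proc. Amer. Math. Soc. \textbf{54} (1976), 267--270.

\bibitem{Gilkey} P.~B.~Gilkey, \emph{Geometric Properties of Natural Operators Defined by the Riemann Curvature Tensor}, World Scientific, 2001.

\bibitem{Gromov} M.~Gromov, \emph{K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. \textbf{33} (1991), 263--292.

\bibitem{HL} O.~J.~Heilmann and E.~H.~Lieb, \emph{Theory of monomer-dimer systems}, Comm. Math. Phys. \textbf{25} (1972), 190--232.

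\bibitem{JT} T.~J\"orgens and T.~Theobald, \emph{Conic stability of polynomials}, Res. Math. Sci. \textbf{5} (2018), Paper No.~26.

\bibitem{JX} J.~Jost and Y.~L.~Xin, \emph{Vanishing theorems for $L^2$-cohomology groups}, J. Reine Angew. Math. \textbf{525} (2000), 95--112.

\bibitem{Kulkarni} R.~S.~Kulkarni, \emph{On the Bianchi identities}, Math. Ann. \textbf{199} (1972), 175--204.

\bibitem{LY} \emph{Lee--Yang circle theorem for the $O(D)$ model}, preprint, arXiv:2612.44175.

\bibitem{Uhlenbeck} K.~Uhlenbeck, \emph{Closed minimal surfaces in hyperbolic $3$-manifolds}, in Seminar on Minimal Submanifolds, Ann. of Math. Stud. \textbf{103}, Princeton Univ. Press, 1983, 147--168.

\end{thebibliography}

\end{document}
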